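\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Tq}{T_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\jb}{\bar\jmath}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sn}{\mathsf n}
\newcommand{\sr}{\mathsf r}
\title{Refined front asymptotics for periodic\\ Fisher--KPP equations on a regular tree}
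\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider Fisher--KPP equations on a regular tree whose reaction is periodic in a Busemann coordinate, in the distance from a vertex, or in the distance from a geodesic. Their fronts are known to stay within a bounded distance of $ct-\frac3{2\lambda}\log t$. We determine the next two terms. At every nonzero speed, solutions of the reduced lattice equation with step data approach a single critical pulsating front located at
\[
 ct-\frac3{2\lambda}\log t+\sigma-\frac3{\lambda^2}\sqrt{\frac{2\pi}{k''(\lambda)\,t}},
\]
with uniform error $O(t^{-1}\log^3t)$. Here $k$ is the periodic dispersion function. Thus the Ebert--van Saarloos correction holds in a periodic medium, with no concavity assumption. At positive speed the same expansion holds on the tree for data without symmetry, and the constant $\sigma$ depends on the branch. At zero speed we prove convergence at rate $t^{-1/2}$ under a derivative bound, and show that convergence can fail without it.
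\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

After its logarithmic delay has been subtracted, does a Fisher--KPP front in a periodic medium on a tree settle at a definite position, and at what rate? We show that it does whenever its speed is positive, and we identify the leading vanishing correction.

Let $q\ge2$ be an integer and let $\Tq$ be the regular tree of degree $q+1$. Write $d$ for its graph distance and $\Delta v(x)=\sum_{y\sim x}(v(y)-v(x))$. Given $D>0$ and $u_0:\Tq\to[0,1]$, the equation is
\begin{equation}\label{eq:tree}
 u_t=D\Delta u+f_{\rho(x)}(u)\quad\text{for }t>0,\ x\in\Tq,
 \qquad u(0,\cdot)=u_0.
\end{equation}
The integer coordinate $\rho$ and the reactions $f_j$ are described next.

\subsection{Coordinates and reactions}

Fix a geodesic ray $o=o_0,o_1,\ldots$ and a bi-infinite geodesic $\mathcal G$. The function $\rho$ is one of
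\[
 b(x)=\lim_{n\to\infty}\bigl(d(x,o_n)-n\bigr),\qquad
 r(x)=d(x,o),\qquad s(x)=d(x,\mathcal G).
\]
Let $v$ be a vertex, with $\rho(v)\ge1$ if $\rho\ne b$. One neighbor $v^-$ of $v$ has coordinate $\rho(v)-1$, and the other $q$ have coordinate $\rho(v)+1$. The branch at $v$ is
\[
 \cC_v=\{x\in\Tq:\rho(x)=\rho(v)+d(v,x)\}.
\]
The reactions satisfy $f_{j+P}=f_j$ for an integer $P\ge1$, and
\begin{equation}\label{eq:hyp}
 \begin{gathered}
 f_j\in C^2([0,1]),\qquad f_j(0)=f_j(1)=0,\qquad a_j:=f_j'(0)>0,\qquad f_j'(1)<0,\\
 0<f_j(u)\le a_ju\quad\text{for }0<u<1.
 \end{gathered}
\end{equation}
When $\rho=b$, solutions depending only on $b(x)$ correspond to solutions of
\begin{equation}\label{eq:lattice}
 \dot w_j=(\A w)_j+f_j(w_j),\qquad
 (\A w)_j=D\bigl(w_{j-1}+qw_{j+1}-(q+1)w_j\bigr),\quad j\in\Z.
\end{equation}
By \emph{step data} we mean $\ind_{\{j\le A\}}\le w_j(0)\le\ind_{\{j\le B\}}$ for some integers $A\le B$.

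For $\eta\in\R$, let $k(\eta)$ be the principal eigenvalue of the operator
\[
 v\mapsto\bigl(De^\eta v_{j-1}+Dqe^{-\eta}v_{j+1}+(a_j-D(q+1))v_j\bigr)_j
\]
on $P$-periodic sequences. Let $\phi(\eta)$ be its positive eigenvector, with sum one over a period. By \cite[Lemma~2.5]{Hu}, $k$ and $\phi$ are analytic, $k''>0$, and $k(\eta)/\eta$ has a unique minimizer $\lambda$ on $(0,\infty)$. The minimum $c$ satisfies $k(\lambda)=c\lambda$ and $k'(\lambda)=c$. It has the sign of $k(\frac12\log q)$, and all three signs occur. These numbers are called $\lambda_+$ and $c_+$ in \cite{Hu}. Put $\phi=\phi(\lambda)$ and
\begin{equation}\label{eq:constants}
 \begin{gathered}
 \varsigma=\sqrt{k''(\lambda)},\qquad \kappa=\frac3{2\lambda},\qquad
 \omega=\frac{3\sqrt{2\pi}}{\lambda^2\varsigma},\\
 m_*(t)=ct-\kappa\log(1+t),\qquad X(t)=ct-\kappa\log t-\frac\omega{\sqrt t}.
 \end{gathered}
\end{equation}
One additional condition is needed at zero speed, and only there:
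\begin{equation}\label{eq:zero}
 \text{if }c=0,\quad\text{then }f_j'(u)\le a_j\quad\text{for }j\in\Z,\ 0\le u\le1.
\end{equation}

\subsection{Background and the questions considered}

For $u_t=u_{xx}+u(1-u)$ on $\R$ with step data, Bramson \cite{Bramson} proved convergence to the critical wave at position $2t-\frac32\log t+\sigma$. Nolen, Roquejoffre and Ryzhik gave a PDE proof \cite{NRR1}. Ebert and van Saarloos \cite{EvS} predicted that the next term is $-3\sqrt\pi/\sqrt t$. They also predicted a universal formula for this term in terms of the dispersion relation, which agrees with $\omega$ in \eqref{eq:constants}. With Peletier they derived it formally for a difference-differential equation \cite{EvSP}, and Brunet and Derrida recovered it in a solvable lattice model \cite{BD}. Rigorous results on this term concern homogeneous equations on $\R$. Linear problems with a moving boundary were treated in \cite{Henderson,BBHR}, and the Fisher--KPP equation in \cite{NRR2}. Graham \cite{Graham} then obtained the subsequent $t^{-1}\log t$ term.

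Less is known in periodic or discrete media. Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} proved the logarithmic delay in a periodic medium on $\R$, and convergence to a pulsating front up to a bounded time-dependent phase. Besse, Faye, Roquejoffre and Zhang \cite{BFRZ} obtained the analogous statements on the homogeneous lattice $\Z$. Convergence with a bounded phase along an axis of $\Z^d$ is proved in \cite{HuZd}, and for a class of periodic reactions by Hu and Wang \cite{HuWang}. For equations generated by a branching process, convergence in law of the extremal particle removes the bounded phase. See A\"id\'ekon \cite{Aidekon}, and, for periodic branching Brownian motion and branching random walks, Lubetzky, Thornett and Zeitouni \cite{LTZ}. These results give no rate. Constant shifts for homogeneous equations are also known in $\R^d$ \cite{RRR}, for nonlocal diffusion \cite{RZ}, and for symmetric data in hyperbolic space \cite{GGQ}. In the first two settings the shift depends on the direction.

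On regular trees, Hoffman and Holzer \cite{HH} found the spreading speed. \'Alvarez, Murillo-Arcila, Ponce and Pozo \cite{AMPP} proved the logarithmic delay for a homogeneous logistic reaction. The work closest to ours is that of Hu \cite{Hu}, whose Theorems~1.5--1.7 place the level sets of \eqref{eq:tree} and \eqref{eq:lattice} at $m_*(t)+O(1)$. Section~7.5 of \cite{Hu} asks whether solutions with step data converge to a pulsating front when $c\ne0$, whether the phase has a limit, and whether the limits at $c=0$ are stationary fronts. We answer these questions and obtain the term after the constant. We know of no earlier proof of the $t^{-1/2}$ correction in a periodic medium, or for \eqref{eq:lattice} with $P=1$.

\subsection{Main results}

\paragraph{The critical front.}
We first fix the limiting profile. Its normalization is given by its tail.

\begin{proposition}\label{prop:front}
Assume \eqref{eq:hyp} and \eqref{eq:zero}. There is exactly one family of functions $\Phi_j:\R\to(0,1)$, with $\Phi_{j+P}=\Phi_j$, such that $\Phi_j(j-ct-\zeta)$ solves \eqref{eq:lattice} for every $\zeta\in\R$ and
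\[
 \lim_{y\to-\infty}\Phi_j(y)=1,\qquad
 \lim_{y\to+\infty}\frac{\Phi_j(y)}{ye^{-\lambda y}}=\phi_j.
\]
Each $\Phi_j$ is Lipschitz and strictly decreasing.
\end{proposition}

Existence of critical fronts is known \cite{GuoHamel,Hu}. Their tails and uniqueness are studied in \cite{HamelRoques} for continuous media and in \cite{HuWang} for $\Z^d$. Proposition~\ref{prop:front} comes out of our argument in the form needed below.

\paragraph{Step data.}

\begin{theorem}\label{thm:step}
Assume \eqref{eq:hyp} and \eqref{eq:zero}, and let $w$ solve \eqref{eq:lattice} with step data. There are $\sigma\in\R$ and $C<\infty$ for which the following bounds hold for all $t\ge2$.
\begin{enumerate}
\item[\textup{(i)}] \textbf{Positive or negative speed.} If $c\ne0$, then
\[
 \sup_{j\in\Z}\left|w_j(t)-\Phi_j\Bigl(j-ct+\frac3{2\lambda}\log t-\sigma
 +\frac3{\lambda^2}\sqrt{\frac{2\pi}{k''(\lambda)t}}\Bigr)\right|
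 \le C\,\frac{\log^3t}t.
\]
\item[\textup{(ii)}] \textbf{Zero speed.} If $c=0$, then
\[
 \sup_{j\in\Z}\left|w_j(t)-\Phi_j\Bigl(j+\frac3{2\lambda}\log t-\sigma\Bigr)\right|\le\frac C{\sqrt t}.
\]
\end{enumerate}
\end{theorem}

Part (i) has exactly the hypotheses of \cite[Theorem~1.5(i)]{Hu}.

\paragraph{Data on the tree.}
No symmetry of $u_0$ is required in the next theorem.

\begin{theorem}\label{thm:tree}
Assume \eqref{eq:hyp} and $c>0$. Let $u$ solve \eqref{eq:tree}, where $u_0=0$ on $\{\rho\ge N\}$ for an integer $N\ge1$. Suppose that one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] $\rho=r$ and $u_0\not\equiv0$;
\item[\textup{(b)}] $\rho=s$ and $\inf_{\mathcal G}u_0>0$;
\item[\textup{(c)}] $\rho=b$ and $u_0=1$ on $\{b\le A\}$ for some integer $A$;
\item[\textup{(d)}] $\rho=b$ and $u_0$ is nonzero and finitely supported.
\end{enumerate}
Then for every vertex $v$ with $\rho(v)=N$ there is $\sigma_v\in\R$ such that
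\begin{equation}\label{eq:branch}
 \sup_{x\in\cC_v}\bigl|u(t,x)-\Phi_{\rho(x)}\bigl(\rho(x)-X(t)-\sigma_v\bigr)\bigr|
 \le C\,\frac{\log^3t}t\quad\text{for }t\ge2.
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}
\item[\textup{(i)}] In cases \textup{(a)--(c)}, the numbers $\sigma_v$ are bounded, $C$ is independent of $v$, and $1-u(t,x)\le Ce^{-t/C}$ whenever $\rho(x)<N$.
\item[\textup{(ii)}] In case \textup{(d)}, the maximum $\sigma_*=\max_v\sigma_v$ exists, and
\[
 \sup_{j\ge N}\Bigl|\sup_{b(x)=j}u(t,x)-\Phi_j\bigl(j-X(t)-\sigma_*\bigr)\Bigr|
 \le C\,\frac{\log^3t}t\quad\text{for }t\ge2.
\]
\end{enumerate}
\end{theorem}

Cases (a)--(d) are the data of \cite[Theorems~1.5(ii), 1.6 and~1.7]{Hu} when $c>0$. Since level positions are integers, the vanishing correction is best seen in arrival times.

\begin{corollary}\label{cor:arrival}
In the setting of Theorem~\ref{thm:tree}, fix $v$ and $\theta\in(0,1)$. For $x\in\cC_v$, put $j=\rho(x)$ and $T_\theta(x)=\inf\{t:u(t,x)\ge\theta\}$. As $j\to\infty$,
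\[
 cT_\theta(x)=j+\frac3{2\lambda}\log\frac jc-\sigma_v-\Phi_j^{-1}(\theta)
 +\omega\sqrt{\frac cj}+O\Bigl(\frac{\log^3j}j\Bigr).
\]
\end{corollary}

\paragraph{Failure of convergence at zero speed.}
Condition \eqref{eq:zero} cannot be dropped.

\begin{theorem}\label{thm:failure}
There is a reaction satisfying \eqref{eq:hyp}, with $P=1$ and $c=0$, for which the solution of \eqref{eq:lattice} from $\ind_{\{j\le0\}}$ has the following property. For some $t_n\to\infty$ and integers $j_n=m_*(t_n)+O(1)$, no subsequence of $(w_{j+j_n}(t_n))_{j\in\Z}$ converges pointwise to a stationary solution.
\end{theorem}

The proofs start from the bounded-error estimates of \cite{Hu} and use no absorbing boundary. We write the equation on the whole line and regard the nonlinear term as a source. This point of view was used by Berestycki, Brunet and Derrida \cite{BBD} to compute front expansions on $\R$. We then subtract the Duhamel formulas at two sites placed symmetrically about the front. The resulting identity gives the constant $\sigma$. Comparing it with the same identity for $\Phi$ gives the coefficient $\omega$ as the derivative of a beta function. A Liouville theorem for the equation linearized at $\Phi$ transfers the estimate from the leading edge to all sites.

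\paragraph{Notation.}
We write $y_+=\max\{y,0\}$, and $C$ denotes constants that may change between lines. The following symbols recur.
\begin{center}\small
\begin{tabular}{ll}
\hline
$R_j(u)$ & The nonlinear loss $a_ju-f_j(u)$.\\
$\gamma,\theta_0$ & Constants with $\gamma>0$, $0<\theta_0<1$ and $f_j'\le-\gamma$ on $[\theta_0,1]$.\\
$\sr(t)$ & $t^{-1}\log^3t$ if $c\ne0$, and $t^{-1/2}$ if $c=0$.\\
$\Lambda$ & $\sqrt{2/\pi}\,\varsigma^{-3}$.\\
\hline
\end{tabular}
\end{center}

\section{Comparison and kernel differences}

Throughout Sections~2--4 we assume \eqref{eq:hyp} and \eqref{eq:zero}. By \eqref{eq:hyp},
\begin{equation}\label{eq:R}
 0\le R_j(u)\le Cu^2,\qquad |R_j(u)-R_j(u')|\le C(u+u')|u-u'|.
\end{equation}

\subsection{Known bounds and maximum principles}

We use the following results of \cite{Hu}. They require only \eqref{eq:hyp}.

\begin{theorem}[Hu]\label{thm:Hu}
\leavevmode
\begin{enumerate}
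\item[\textup{(i)}] \textup{\cite[Lemma~3.4 and Theorem~1.5]{Hu}} Let $w$ solve \eqref{eq:lattice} with step data. There are constants $K$ and $C_\theta$, $0<\theta<1$, such that, with $y=j-m_*(t)$,
\begin{align}
 w_j(t)&\le K(1+y_+)e^{-\lambda y}&&\text{for }t\ge0,\ j\in\Z,\label{eq:upper}\\
 w_j(t)&\ge\theta&&\text{for }t\ge C_\theta,\ y\le-C_\theta.\label{eq:lower}
\end{align}
\item[\textup{(ii)}] \textup{\cite[Theorems~1.5 and~1.7]{Hu}} In cases \textup{(a)--(c)} of Theorem~\ref{thm:tree}, for each $\theta\in(0,1)$ there is $C_\theta$ such that $u(t,x)\ge\theta$ whenever $t\ge C_\theta$ and $\rho(x)\le m_*(t)-C_\theta$.
\item[\textup{(iii)}] \textup{\cite[Theorem~1.1]{Hu}} In case \textup{(d)}, $u(t,x)\to1$ as $t\to\infty$ for each $x$.
\end{enumerate}
\end{theorem}

To treat step data and branches together, fix $K\ge1$ and constants $C_\theta$. Let $\cS$ be the set of $w\in C^1([0,\infty);\ell^\infty(\Z))$ with $0\le w\le1$ and $w_j(0)=0$ for $j>K$, which satisfy \eqref{eq:upper}, \eqref{eq:lower} and
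\begin{equation}\label{eq:forcing}
 F_j(t):=\dot w_j-(\A w)_j-f_j(w_j),\qquad
 |F_j(t)|\le Ke^{-t/K}\ind_{\{j\le ct+K\}}.
\end{equation}
Every solution with step data lies in such a class. All estimates for $w\in\cS$ will be uniform over $\cS$.

\begin{lemma}\label{lem:mp}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] Let $\mathcal B$ be $\A$ or $D\Delta$, and let $\beta\in\R$. Suppose that $z$ is bounded above for $t_0\le t\le t_1$ and Lipschitz in time at each site. If $\dot z\le\mathcal Bz-\beta z$ almost everywhere on $\{z>0\}$, then $\sup z_+(t_1)\le e^{-\beta(t_1-t_0)}\sup z_+(t_0)$.
\item[\textup{(ii)}] Let $z\ge0$ be a bounded solution of $\dot z=\A z+b_j(t)z$ for $t\le0$, or for $t\in\R$, with $b$ bounded. If $z$ has a positive lower bound on one strip $\{L\le j-ct\le L+1\}$, then it has one on every strip $\{|j-ct|\le L'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $z_+$ satisfies the differential inequality at every site for almost every time. The derivative of $e^{(\beta+D(q+1))t}z_+$ is therefore at most $D(q+1)$ times its spatial supremum, and Gronwall's inequality applies. In (ii), $z(t)\ge e^{-\|b\|_\infty}e^{\A}z(t-1)$, and the kernel of $e^\A$ is positive and translation invariant.
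\end{proof}

Part (i) includes the comparison principle for \eqref{eq:tree} and \eqref{eq:lattice}, also on subsets with ordered exterior values.

\subsection{The tilted chain}

Let $S_\tau$ be the chain on $\Z$ with generator
\[
 (Qv)_j=De^\lambda\frac{\phi_{j-1}}{\phi_j}(v_{j-1}-v_j)
 +Dqe^{-\lambda}\frac{\phi_{j+1}}{\phi_j}(v_{j+1}-v_j),
\]
and let $p_\tau(j,l)$ be its kernel. The substitution $v_j=e^{\lambda(j-ct)}w_j/\phi_j$ turns $\dot w=\A w+a_jw$ into $\dot v=Qv$. Differentiate the solution $e^{-\eta j+k(\eta)t}\phi_j(\eta)$ at $\eta=\lambda$. It follows that $j-ct+\chi_j$ solves $\dot v=Qv$, where $\chi_j=-\partial_\eta\log\phi_j(\lambda)$. Thus $S_\tau+c\tau+\chi_{S_\tau}$ is a martingale. Its jumps and jump rates are bounded, so its variance is $O(\tau)$.

Let $\phi^*(\eta)$ be the left eigenvector with $\sum_{l=0}^{P-1}\phi_l^*(\eta)\phi_l(\eta)=1$, and put $\varpi_l=P\phi_l^*(\lambda)\phi_l$. The local limit theorem \cite[Lemmas~2.6 and~2.7]{Hu} states that
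\begin{equation}\label{eq:llt}
 p_\tau(j,l)\le\frac C{\sqrt{1+\tau}},\qquad
 \lim_{\tau\to\infty}\sup_{j,l}\Bigl|\varsigma\sqrt{2\pi\tau}\,p_\tau(j,l)
 -\varpi_le^{-(l-j+c\tau)^2/(2\varsigma^2\tau)}\Bigr|=0.
\end{equation}

\begin{lemma}\label{lem:zero-liouville}
Let $z\ge0$ be bounded for $t\le0$ and locally Lipschitz in time, with $\dot z\le\A z+a_jz$ almost everywhere. If $z=o(ye^{-\lambda y})$ uniformly as $y=j-ct\to+\infty$, then $z\equiv0$.
\end{lemma}

\begin{proof}
The function $V=e^{\lambda y}z/\phi$ satisfies $\dot V\le QV$. Fix $(t,j)$ with $-L<y<L'$ and start $S$ at $j$. Stop when $S_\tau-c(t-\tau)$ leaves $(-L,L')$. This happens almost surely, because the exit probability in each unit of time is bounded below. By the martingale above, the probability of an upper exit is at most $(y+L+C)/(L+L')$. The stopped process $V_{S_\tau}(t-\tau)$ is a bounded submartingale, so
\begin{equation}\label{eq:exit}
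 V_j(t)\le\sup_{\{-L-1\le y\le-L\}}V+\frac{j-ct+L+C}{L+L'}\sup_{\{L'\le y\le L'+1\}}V.
\end{equation}
The last term tends to zero as $L'\to\infty$. The first is $O(e^{-\lambda L})$, and we let $L\to\infty$.
\end{proof}

\subsection{The difference of two rows}

A \emph{pair} consists of integers $j>j'$ with $j-j'\in P\Z$. For a pair, write
\[
 h=\frac{j-j'}2\ge\frac12,\qquad \jb=\frac{j+j'}2,\qquad
 \K_\tau(l)=p_\tau(j,l)-p_\tau(j',l).
\]

\begin{lemma}\label{lem:kernel}
There are real $P$-periodic sequences $e,e'$ such that, for all pairs, $\tau>0$ and $l\in\Z$, with $x=l+c\tau-\jb$,
\begin{gather}
 |\K_\tau(l)|\le C(1+|x|)\min\{(1+\tau)^{-1},h(1+\tau)^{-3/2}\},\label{eq:K1}\\
 \bigl|\K_\tau(l)-\Lambda h\varpi_l\tau^{-3/2}(x-e_j-e'_l)\bigr|
 \le Ch^4(1+|x|)^3\min\{\tau^{-3/2},\tau^{-5/2}\}.\label{eq:K2}
\end{gather}
The minimum in \eqref{eq:K1} has integral at most $C\sqrt h$ over $\tau>0$.
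\end{lemma}

\begin{proof}
The last assertion is elementary. Both bounds follow from $|\K_\tau|\le1$ when $\tau\le1$, so let $\tau\ge1$. Put
\[
 \psi(\xi)=k(\lambda-\ii\xi)-k(\lambda)+\ii c\xi,\qquad
 \Pi(\xi)=P\,\frac{\phi_j(\lambda-\ii\xi)}{\phi_j}\,\phi_l^*(\lambda-\ii\xi)\,\phi_l.
\]
Fourier inversion over one period, as in the proof of \cite[Lemma~2.7]{Hu}, gives for small $\xi_0>0$
\[
 p_\tau(j,l)=\Gamma_\tau(j-l-c\tau)+O(e^{-\tau/C}),\qquad
 \Gamma_\tau(u)=\frac1{2\pi}\int_{-\xi_0}^{\xi_0}e^{\ii\xi u+\tau\psi(\xi)}\Pi(\xi)\dd\xi.
\]
The remainder is uniform in $j,l$. It comes from the other eigenvalues and the other frequencies. The function $\Gamma_\tau$ is the same for $j$ and $j'$. Write $\psi(\xi)=\xi^2(-\varsigma^2/2+\psi_1(\xi))$, and take $\xi_0$ so small that $|\psi_1|\le\varsigma^2/4$. With $e'_l=-\partial_\eta\log\phi^*_l(\lambda)$,
\[
 \psi_1(\xi)=\tfrac\ii6k'''(\lambda)\xi+O(\xi^2),\qquad
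 \Pi(\xi)=\varpi_l\bigl(1+\ii\xi(\chi_j+e'_l)\bigr)+O(\xi^2).
\]
Up to $O(e^{-\tau/C})$, the difference $\K_\tau(l)$ equals
\[
 \Gamma_\tau(h-x)-\Gamma_\tau(-h-x)
 =\frac\ii\pi\int_{-\xi_0}^{\xi_0}\sin(h\xi)
 \bigl[e^{-\ii\xi x+\tau\psi(\xi)}\Pi(\xi)-\varpi_le^{-\varsigma^2\tau\xi^2/2}\bigr]\dd\xi,
\]
since the subtracted term has an odd integrand. The bracket is bounded by
\[
 C\bigl((1+|x|)|\xi|+\tau|\xi|^3\bigr)e^{-\varsigma^2\tau\xi^2/4}.
\]
The inequality $|\sin(h\xi)|\le\min\{1,h|\xi|\}$ now gives \eqref{eq:K1}.

For \eqref{eq:K2}, put $\varepsilon=\tau^{-1/2}$ and $\xi=\varepsilon\eta$. Then
\[
 \Gamma_\tau'(u)=\frac{\varepsilon^2}{2\pi}\int_{|\eta|\le\xi_0/\varepsilon}
 \ii\eta\,e^{-\varsigma^2\eta^2/2}E(\varepsilon)\dd\eta,\qquad
 E(\varepsilon)=e^{\ii\varepsilon\eta u+\eta^2\psi_1(\varepsilon\eta)}\Pi(\varepsilon\eta).
\]
Expand $E$ to second order in $\varepsilon$. The remainder is at most $C\varepsilon^3(1+|u|)^3(1+|\eta|)^9e^{\varsigma^2\eta^2/4}$. The coefficients $E(0)$ and $E''(0)$ are even in $\eta$ and contribute nothing. Also,
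\[
 E'(0)=\ii\varpi_l\bigl(\eta(u+\chi_j+e'_l)+\tfrac16k'''(\lambda)\eta^3\bigr).
\]
Evaluating the Gaussian moments, with $e_j=\chi_j+k'''(\lambda)/(2\varsigma^2)$, gives
\[
 \Gamma_\tau'(u)=-\tfrac12\Lambda\varpi_l\tau^{-3/2}(u+e_j+e'_l)+O\bigl((1+|u|)^3\tau^{-5/2}\bigr).
\]
Integration over $-h-x\le u\le h-x$ proves \eqref{eq:K2}.
\end{proof}

\section{A reflection identity and the critical front}

\subsection{The identity}

For $w\in\cS$, define
\[
 v_l(t)=\frac{e^{\lambda(l-ct)}}{\phi_l}w_l(t),\qquad
 g_l(t)=\frac{e^{\lambda(l-ct)}}{\phi_l}\bigl(R_l(w_l(t))-F_l(t)\bigr).
\]
Then $\dot v=Qv-g$. Since $e^{\lambda(l-ct)}=(1+t)^{-3/2}e^{\lambda(l-m_*(t))}$, the bounds \eqref{eq:R}, \eqref{eq:upper} and \eqref{eq:forcing} give
\begin{equation}\label{eq:g}
 |g_l(t)|\le C(1+t)^{-3/2}e^{-\lambda|l-m_*(t)|/2}.
\end{equation}
The part of $g$ containing $F$ satisfies this bound with an extra factor $e^{-t/C}$. By \eqref{eq:upper}, $v$ grows at most linearly in $l$. The operator $Q$ is bounded on the space of such sequences, so
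\begin{equation}\label{eq:duhamel}
 v_j(t)=\sum_lp_t(j,l)v_l(0)-\int_0^t\sum_lp_{t-s}(j,l)g_l(s)\dd s.
\end{equation}
Introduce the moments
\[
 A(s)=\sum_l\varpi_lg_l(s),\qquad B(s)=\sum_l\varpi_l(l-cs-e'_l)g_l(s).
\]
Let $A_0,B_0$ be the same sums at $s=0$ with $v_l(0)$ in place of $g_l(0)$. They converge, because $v_l(0)\le Ce^{\lambda l}\ind_{\{l\le K\}}$. Put
\begin{equation}\label{eq:alpha}
 \alpha(w)=\Lambda\Bigl(B_0-\int_0^\infty B(s)\dd s\Bigr),\qquad
 \Theta(x)=1-(1-x)^{-3/2}\ind_{\{x\le1/2\}}.
\end{equation}
By \eqref{eq:g}, $\alpha$ is bounded on $\cS$. Note that $|\Theta(x)|\le C\min\{x,1\}$ for $x\ge0$. For a function $\varepsilon\ge0$ on $[1,\infty)$, write
\[
 \cI_t[\varepsilon]=\int_1^\infty\min\{s/t,1\}\,s^{-3/2}\bigl(1+|\log(s/t)|\bigr)\varepsilon(s)\dd s.
\]
The substitution $s=tx$ shows that, for $t\ge2$,
\begin{equation}\label{eq:I}
 \cI_t[1]\le Ct^{-1/2},\qquad
 \cI_t[s^{-1/2}]\le Ct^{-1}\log^2t,\qquad
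 \cI_t[s^{-1}]\le Ct^{-1}\log t.
\end{equation}

\begin{lemma}\label{lem:reflection}
Let $w\in\cS$ and $t\ge2$, and take a pair with $|\jb-m_*(t)|\le L$. Put $\nu=\jb-ct+e_j$ and $n(s)=B(s)-\nu A(s)$. Then, with constants depending on $L$,
\begin{equation}\label{eq:reflection}
 \begin{aligned}
 t^{3/2}\bigl(v_j(t)-v_{j'}(t)\bigr)
 &=h\alpha(w)+h\Lambda\int_0^\infty\Theta(s/t)n(s)\dd s\\
 &\quad-t^{3/2}\int_0^{t/2}\sum_l\K_\tau(l)g_l(t-\tau)\dd\tau+O(h^4t^{-1}\log^3t).
 \end{aligned}
\end{equation}
The integral containing $\Theta$ is $O(t^{-1/2})$, and its part over $0\le s\le1$ is $O(t^{-1}\log t)$.
\end{lemma}

\begin{proof}
We first show that the source absorbs all of the initial mass:
\begin{equation}\label{eq:mass}
 A_0=\int_0^\infty A(s)\dd s.
\end{equation}
Multiply \eqref{eq:duhamel} by $\varsigma\sqrt{2\pi t}$, take $j=\lfloor ct\rfloor$, and let $t\to\infty$. The left side is $O(t^{-1}\log t)$ by \eqref{eq:upper}. By \eqref{eq:llt} and \eqref{eq:g}, the times $s>t/2$ contribute $O(t^{-1/2})$. The remaining terms tend to $A_0-\int_0^\infty A$ by dominated convergence. This proves \eqref{eq:mass}, and hence
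\begin{equation}\label{eq:moment}
 B_0-\nu A_0=\frac{\alpha(w)}\Lambda+\int_0^\infty n(s)\dd s.
\end{equation}

Now subtract \eqref{eq:duhamel} at $j'$ from \eqref{eq:duhamel} at $j$. Apply \eqref{eq:K2} to the initial term and to the times $s\le t/2$, with $\tau=t-s$. Here
\[
 x-e_j-e'_l=l-cs-e'_l-\nu,\qquad |x|\le|l-m_*(s)|+C\log t.
\]
After multiplication by $t^{3/2}$, these terms therefore equal
\[
 h\Lambda\Bigl(B_0-\nu A_0-\int_0^{t/2}(1-s/t)^{-3/2}n(s)\dd s\Bigr)+O(h^4t^{-1}\log^3t).
\]
Substituting \eqref{eq:moment} gives \eqref{eq:reflection}. Finally, $\nu=-\kappa\log t+O(1)$, so \eqref{eq:g} yields
\[
 |n(s)|\le C(1+s)^{-3/2}\Bigl(1+\Bigl|\log\frac{1+s}t\Bigr|\Bigr).
\]
The last assertion follows from this bound and \eqref{eq:I}.
\end{proof}

\subsection{Entire limits}

Let $\mathcal E$ be the set of solutions $W:\R\times\Z\to[0,1]$ of \eqref{eq:lattice} with the following uniform limits in $y=j-ct$:
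\[
 W_j(t)\to1\quad\text{as }y\to-\infty,\qquad
 \frac{W_j(t)}{ye^{-\lambda y}\phi_j}\to\alpha_W\in(0,\infty)\quad\text{as }y\to+\infty.
\]
We call $\alpha_W$ the amplitude of $W$.

\begin{lemma}\label{lem:limits}
Suppose that $w^n\in\cS$, $t_n\to\infty$, $j_n\in P\Z$, $m_*(t_n)-j_n\to\zeta$ and $\alpha(w^n)\to\alpha$. A subsequence of $w^n_{j+j_n}(t_n+t)$ converges locally to some $W\in\mathcal E$ of amplitude $\alpha e^{\lambda\zeta}$. In particular, $\inf_\cS\alpha>0$. With $y=j-ct-\zeta$, put
\[
 V_j(t)=e^{\lambda y}W_j(t)/\phi_j,\qquad H_j(t)=e^{\lambda y}R_j(W_j(t))/\phi_j.
\]
Then, for every pair,
\begin{equation}\label{eq:entire}
 V_j(t)-V_{j'}(t)=h\alpha-\int_0^\infty\sum_l\K_\tau(l)H_l(t-\tau)\dd\tau.
\end{equation}
Moreover, $|V_j(t)-\alpha y|\le C\sqrt y$ for $y\ge P$, with $C$ depending only on $\cS$.
\end{lemma}

\begin{proof}
The time derivatives are bounded and $F\to0$ uniformly. The Arzel\`a--Ascoli theorem thus gives a limit $W$ solving \eqref{eq:lattice}. It inherits \eqref{eq:upper} and \eqref{eq:lower}, with $y=j-ct-\zeta$ and all $t\in\R$.

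Apply \eqref{eq:reflection} at time $t_n+t$ to the pair $j+j_n,j'+j_n$. The kernel $\K_\tau$ is invariant under a common shift in $P\Z$. By \eqref{eq:K1} and \eqref{eq:g}, the summand of the last integral, including its factor $(t_n+t)^{3/2}$, is dominated by a multiple of $(1+\tau)^{-3/2}e^{-\lambda|l+c\tau|/4}$. Dominated convergence gives \eqref{eq:entire}.

For $y\ge P$, choose $j'$ with $|\jb-ct-\zeta|\le P/2$. Then $|h-y|\le P/2$ and $j'-ct-\zeta\le0$, so $0\le V_{j'}\le C$. Since $H_j\le Ce^{-\lambda|y|/2}$, the integral in \eqref{eq:entire} is $O(\sqrt h)$ by \eqref{eq:K1}. This proves the last estimate.

If $\alpha\le0$, that estimate and Lemma~\ref{lem:zero-liouville} give $W=0$ for $t\le0$, contrary to \eqref{eq:lower}. Hence $\alpha>0$ and $W\in\mathcal E$. Applying this conclusion to a minimizing sequence for $\alpha$ gives $\inf_\cS\alpha>0$.
\end{proof}

For $c\ne0$ the next proof is the sliding method of Berestycki and Nirenberg \cite{BN}. It has been used for critical pulsating fronts in \cite{HamelRoques,HuWang}.

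\begin{lemma}\label{lem:order}
If $W^1,W^2\in\mathcal E$ and $\alpha_{W^1}\le\alpha_{W^2}$, then $W^1\le W^2$.
\end{lemma}

\begin{proof}
If $c=0$, then by \eqref{eq:zero} every time translate of $(W^1-W^2)_+$ satisfies the hypotheses of Lemma~\ref{lem:zero-liouville}. Suppose that $c\ne0$, and put $y=j-ct$. For $\beta\ge0$, the solution $U^\beta(t)=W^2(t+\beta/c)$ has amplitude $e^{\lambda\beta}\alpha_{W^2}$. It is uniformly Lipschitz in $\beta$.

Choose $L>0$ such that $U^\beta\ge\theta_0$ on $\{y\le-L\}$ for all $\beta\ge0$. If $W^1\le U^\beta$ on $\{y\ge-L\}$, then $W^1\le U^\beta$ everywhere. Indeed, $z=W^1-U^\beta$ then satisfies $\dot z\le\A z-\gamma z$ where $z>0$, and we let $t_0\to-\infty$ in Lemma~\ref{lem:mp}(i).

\emph{Large shifts.}
Lemma~\ref{lem:mp}(ii), applied to $1-W^1$, gives $\theta:=\sup_{y\ge-L}W^1<1$. Choose $L_1>0$ with $W^2\ge\theta$ on $\{y\le-L_1\}$. The tail asymptotics and Lemma~\ref{lem:mp}(ii) give $\varepsilon>0$ such that
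\[
 W^1\le C(1+y+L)e^{-\lambda y}\quad(y\ge-L),\qquad
 W^2\ge\varepsilon(1+y+L_1)e^{-\lambda y}\quad(y\ge-L_1).
\]
Let $y\ge-L$. If $y-\beta\le-L_1$, then $U^\beta\ge\theta\ge W^1$. Otherwise $1+y+L\le(1+y-\beta+L_1)(1+\beta+L)$, so $U^\beta\ge W^1$ as soon as $\varepsilon e^{\lambda\beta}\ge C(1+\beta+L)$.

\emph{The least shift.}
Let $\beta_*$ be the least $\beta\ge0$ with $U^\beta\ge W^1$, and suppose that $\beta_*>0$. Comparing amplitudes gives $L_2$ and $\varepsilon'>0$ such that $U^\beta-W^1\ge\varepsilon'ye^{-\lambda y}$ for $y\ge L_2$ and $\beta_*/2\le\beta\le\beta_*$. By Lemma~\ref{lem:mp}(ii), $U^{\beta_*}-W^1$ has a positive lower bound on $\{-L\le y\le L_2\}$. For $\beta$ slightly below $\beta_*$ we thus have $U^\beta\ge W^1$ on $\{y\ge-L\}$, and hence everywhere. This contradiction gives $\beta_*=0$.
\end{proof}

\subsection{The front}

From now on, put $\sigma(w)=\lambda^{-1}\log\alpha(w)$. This function is bounded on $\cS$.

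\begin{lemma}\label{lem:front}
The assertions of Proposition~\ref{prop:front} hold, together with the following.
\begin{enumerate}
\item[\textup{(i)}] Almost everywhere, $\Phi_j(y)+|\Phi_j'(y)|\le C\min\{1,(1+y_+)e^{-\lambda y}\}$. If $c\ne0$, then $\Phi_j\in C^2$, $\Phi_j'<0$, and $-\Phi_j'(y)\sim\lambda\phi_jye^{-\lambda y}$ as $y\to+\infty$.
\item[\textup{(ii)}] Put $\widetilde V_l(y)=e^{\lambda y}\Phi_l(y)/\phi_l$ and $G_l(y)=e^{\lambda y}R_l(\Phi_l(y))/\phi_l$. Then $G_l(y)+|G_l'(y)|\le Ce^{-\lambda|y|/2}$ almost everywhere. For every pair and $m\in\R$,
\begin{equation}\label{eq:front-identity}
 \widetilde V_j(j-m)-\widetilde V_{j'}(j'-m)=h-\int_0^\infty\sum_l\K_\tau(l)G_l(l-m+c\tau)\dd\tau.
\end{equation}
\item[\textup{(iii)}] As $t\to\infty$, $\sup_j|w_j(t)-\Phi_j(j-m_*(t)-\sigma(w))|\to0$ uniformly for $w\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.}
Fix a solution $w$ with step data. The function $m_*$ is continuous and tends to $+\infty$ or $-\infty$. Every $\zeta\in\R$ therefore occurs in Lemma~\ref{lem:limits} with $w^n=w$. By Lemma~\ref{lem:order}, for each $\zeta$ there is exactly one $W^\zeta\in\mathcal E$ of amplitude $e^{\lambda\zeta}$, and $W^\zeta$ is nondecreasing in $\zeta$. Lemma~\ref{lem:mp}(ii) makes the ordering strict. Uniqueness gives
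\[
 W^\zeta_j(t+\tau)=W_j^{\zeta+c\tau}(t),\qquad W^{\zeta+P}_{j+P}=W_j^\zeta.
\]
Define $\Phi_j(y)=W_j^{j-y}(0)$. Then $\Phi_{j+P}=\Phi_j$, each $\Phi_j$ is strictly decreasing, and $W_j^\zeta(t)=\Phi_j(j-ct-\zeta)$. The limit in Lemma~\ref{lem:limits} is $W^{\zeta+\sigma}$, where $\alpha=e^{\lambda\sigma}$. Its bounds are uniform in $\zeta$, so they give both limits in Proposition~\ref{prop:front} and the bound on $\Phi$ in (i). Dividing \eqref{eq:entire} by $\alpha$ gives \eqref{eq:front-identity}. Any other family as in Proposition~\ref{prop:front} produces elements of $\mathcal E$ with the same amplitudes, and so equals $\Phi$.

\emph{Regularity for $c\ne0$.}
Since $\Phi_j(j-ct)$ solves \eqref{eq:lattice},
\[
 -c\Phi_j'(y)=D\bigl(\Phi_{j-1}(y-1)+q\Phi_{j+1}(y+1)-(q+1)\Phi_j(y)\bigr)+f_j(\Phi_j(y)).
\]
This gives $\Phi_j\in C^2$ and the bound in (i). The right side is $(k(\lambda)+o(1))\phi_jye^{-\lambda y}$ as $y\to+\infty$, and $k(\lambda)=c\lambda$. Lemma~\ref{lem:mp}(ii), applied to $-\Phi_j'(j-ct)$, gives $\Phi_j'<0$.

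\emph{Regularity for $c=0$.}
Let $0\le\zeta<\zeta'\le P+1$. Put $z=W^{\zeta'}-W^\zeta$ and $V_j=e^{\lambda j}z_j/\phi_j$; neither depends on time. By \eqref{eq:zero}, $QV\ge0$, and $V_j/j\to e^{\lambda\zeta'}-e^{\lambda\zeta}$ as $j\to\infty$. Letting $L'\to\infty$ in \eqref{eq:exit} gives, for positive integers $L$,
\begin{equation}\label{eq:lip}
 V_j\le\max\{V_{-L},V_{-L-1}\}+C(\zeta'-\zeta)(j+L+C)\quad\text{for }j>-L.
\end{equation}
Choose an integer $L_0>0$ with $W_j^0\ge\theta_0$ for $j\le-L_0$. Lemma~\ref{lem:mp}(i), applied to $(z_j-z_{-L_0})\ind_{\{j\le-L_0\}}$ with $\beta=\gamma$, shows that $z_j\le z_{-L_0}$ for $j\le-L_0$. For a large fixed $L$, the maximum in \eqref{eq:lip} is therefore at most $V_{-L_0}/2$. Taking $j=-L_0$ gives $V_{-L_0}\le C(\zeta'-\zeta)$. Consequently $z_j\le C(\zeta'-\zeta)\min\{1,(1+j_+)e^{-\lambda j}\}$ for all $j$. Periodicity completes the proof of (i). The bound on $G$ follows from (i) and \eqref{eq:R}.

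\emph{Convergence.}
If (iii) failed, the difference would stay away from zero along some $w^n$, $t_n\to\infty$ and sites $i_n$. By \eqref{eq:upper}, \eqref{eq:lower} and the limits of $\Phi$, the sequence $i_n-m_*(t_n)$ is bounded. Lemma~\ref{lem:limits} with $j_n=P\lfloor i_n/P\rfloor$, the identification of its limit, and the continuity of $\Phi$ give a contradiction.
\end{proof}

\begin{lemma}\label{lem:liouville}
Fix $\zeta\in\R$ and put $y=j-ct-\zeta$. Let $Z$ be a bounded solution of
\[
 \dot Z=\A Z+f_j'(\Phi_j(y))Z\quad\text{for }t\le0.
\]
If $Z=o(ye^{-\lambda y})$ uniformly as $y\to+\infty$, then $Z\equiv0$.
\end{lemma}

\begin{proof}
If $c=0$, apply Lemma~\ref{lem:zero-liouville} to $|Z|$, using \eqref{eq:zero}. If $c\ne0$, the positive function $\Psi=-\Phi_j'(y)$ solves the same equation as $Z$. Choose $L$ with $\Phi_j\ge\theta_0$ on $(-\infty,-L]$ for all $j$. By Lemma~\ref{lem:front}(i), there is a least $\varepsilon\ge0$ with $Z\le\varepsilon\Psi$ on $\{y\ge-L\}$. Lemma~\ref{lem:mp}(i), with $t_0\to-\infty$, extends this inequality to all $y$.

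Suppose that $\varepsilon>0$. Then $Z\le\varepsilon\Psi/2$ for large $y$. By Lemma~\ref{lem:mp}(ii), $\varepsilon\Psi-Z$ has a positive lower bound on each bounded strip. Thus $\varepsilon$ can be decreased, a contradiction. Hence $Z\le0$, and the same argument applies to $-Z$.
\end{proof}

The moments of the source of the front are
\[
 \sa(m)=\sum_l\varpi_lG_l(l-m),\qquad \sbb(m)=\sum_l\varpi_l(l-m-e'_l)G_l(l-m).
\]
They are Lipschitz and $P$-periodic in $m\in\R$. Denote their means over a period by $\bar\sa$ and $\bar\sbb$. The next identity corresponds to the amplitude formula of \cite{HuWang} on $\Z^d$.

\begin{lemma}\label{lem:flux}
If $c\ne0$, then $\bar\sa=\varsigma^2/2$.
\end{lemma}

\begin{proof}
Start $S$ at zero. Duhamel's formula for $\widetilde V_l(l-ct)$ on $[-T,0]$ reads
\[
 \widetilde V_0(0)=\mathbb E\,\widetilde V_{S_T}(S_T+cT)-\int_0^T\sum_lp_\tau(0,l)G_l(l+c\tau)\dd\tau.
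\]
We have $\widetilde V_l(y)=y_++o(|y|)$ as $|y|\to\infty$. By \eqref{eq:llt}, $(S_T+cT)/\sqrt T$ converges in law to a centered normal variable of variance $\varsigma^2$, and its second moments are bounded. The expectation is therefore asymptotic to $\varsigma\sqrt{T/(2\pi)}$. Also by \eqref{eq:llt}, the inner sum is $(\sa(-c\tau)+o(1))/(\varsigma\sqrt{2\pi\tau})$ as $\tau\to\infty$. Since $c\ne0$, the integral is $(2\bar\sa+o(1))\sqrt T/(\varsigma\sqrt{2\pi})$. The two coefficients of $\sqrt T$ must agree.
\end{proof}

\section{Convergence with a rate}

For $w\in\cS$ and $t\ge1$, put
\[
 m(t)=X(t)+\sigma(w),\qquad \vartheta(t)=m(t)-ct,\qquad z_j(t)=w_j(t)-\Phi_j(j-m(t)).
\]
Then $m-m_*$ is bounded, $\vartheta'(t)=O(1/t)$, and
\begin{equation}\label{eq:vartheta}
 e^{-\lambda\vartheta(t)}=\alpha(w)^{-1}t^{3/2}e^{\lambda\omega/\sqrt t}.
\end{equation}
We measure the error by
\[
 \epsilon(t)=\frac1t+\sup_je^{\lambda(j-m(t))_+/2}|z_j(t)|,\qquad
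 \cR(t)=\sr(t)+\cI_t[\epsilon].
\]
The function $\epsilon$ is bounded, by \eqref{eq:upper} and Lemma~\ref{lem:front}(i).

\subsection{The universal coefficient}

Fix $t\ge2$ and a number $\nu_0$ in a fixed bounded interval. Define
\[
 \delta(s)=\vartheta(s)-\vartheta(t),\qquad
 \sn(\delta,m)=e^{\lambda\delta}\bigl(\sbb(m)+(\nu_0+\delta)\sa(m)\bigr),
\]
and let $J=J_1-J_2+J_3$, where
\begin{align*}
 J_1&=t^{-3/2}\int_1^\infty\Theta(s/t)\,\sn(\delta(s),m(s))\dd s,\\
 J_2&=\int_0^{t/2}\tau^{-3/2}\bigl[\sn(\delta(t-\tau),m(t-\tau))-\sn(0,m(t)-c\tau)\bigr]\dd\tau,\\
 J_3&=\int_{t/2}^\infty\tau^{-3/2}\,\sn(0,m(t)-c\tau)\dd\tau.
\end{align*}

\begin{lemma}\label{lem:J}
We have $\lambda\omega t^{-1/2}+\Lambda J=O(\sr(t))$.
\end{lemma}

\begin{proof}
For $s\ge1$ and $0\le\tau\le t/2$,
\begin{equation}\label{eq:delta}
 \begin{gathered}
 (1+|\delta(s)|)e^{\lambda\delta(s)}\le C(t/s)^{3/2}\bigl(1+|\log(s/t)|\bigr),\\
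 |\delta(t-\tau)|\le C\tau/t,\qquad m(t-\tau)=m(t)-c\tau+\delta(t-\tau).
 \end{gathered}
\end{equation}
The bracket in $J_2$ is thus $O(\tau/t)$. Together with \eqref{eq:I}, this gives $J=O(t^{-1/2})$ and settles the case $c=0$. Suppose that $c\ne0$.

\emph{Averaging over the period.}
Put $\bar\sn(\delta)=e^{\lambda\delta}(\bar\sbb+(\nu_0+\delta)\bar\sa)$ and
\[
 \mathsf N(\delta,m)=\int_0^m\bigl(\sn(\delta,m')-\bar\sn(\delta)\bigr)\dd m'.
\]
This function is periodic in $m$. It and its first derivatives are $O((1+|\delta|)e^{\lambda\delta})$. Since $m'(s)-c=\delta'(s)=O(1/s)$,
\[
 \frac{\mathrm d}{\mathrm ds}\mathsf N(\delta(s),m(s))
 =c\bigl(\sn(\delta(s),m(s))-\bar\sn(\delta(s))\bigr)
 +O\bigl(s^{-1}(1+|\delta(s)|)e^{\lambda\delta(s)}\bigr).
\]
We use this to replace $\sn$ by $\bar\sn$ in $J_1$. The remainder contributes $O(\cI_t[s^{-1}])$. Integrate the derivative by parts. The endpoint $s=1$ and the derivative of $\Theta$ on $(0,1/2)$ contribute $O(t^{-1}\log t)$, and the jump of $\Theta$ contributes $O(t^{-3/2})$.

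For $J_2$, the function $N(\tau)=\mathsf N(\delta(t-\tau),m(t-\tau))-\mathsf N(0,m(t)-c\tau)$ is $O(\tau/t)$. Up to $O(1/t)$, its derivative is $-c$ times the bracket in $J_2$ formed with $\sn-\bar\sn$. Integration by parts on $[1,t/2]$, and the direct bound on $[0,1]$, show that the replacement costs $O(1/t)$. In $J_3$, one integration by parts shows that it costs $O(t^{-3/2})$.

\emph{Scaling.}
Next replace $\delta(s)=\kappa\log(t/s)+\omega(t^{-1/2}-s^{-1/2})$ by $\kappa\log(t/s)$. In $J_1$ the error is at most $C\cI_t[s^{-1/2}+t^{-1/2}]=O(t^{-1}\log^2t)$. In $J_2$ the bracket changes by $O(\tau t^{-3/2})$, so the error is $O(1/t)$. Extending the integral in $J_1$ down to $s=0$ costs $O(t^{-1}\log t)$. Since
\[
 \bar\sn(\kappa\log(1/x))=x^{-3/2}\bigl(\bar\sbb+\nu_0\bar\sa+\kappa\bar\sa\log(1/x)\bigr),
\]
the substitutions $s=tx$ and $\tau=t(1-x)$ give
\begin{equation}\label{eq:J}
 J=t^{-1/2}\bigl[(\bar\sbb+\nu_0\bar\sa)I(\tfrac32)+\kappa\bar\sa I'(\tfrac32)\bigr]+O(t^{-1}\log^2t),
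\end{equation}
where, for $1<p<2$,
\[
 I(p)=\int_0^\infty\Theta(x)x^{-p}\dd x-\int_{1/2}^1(1-x)^{-3/2}(x^{-p}-1)\dd x+2\sqrt2.
\]

\emph{Evaluation.}
Euler's beta integral is continued to nonzero $a,b>-1$ by
\[
 \frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}
 =\int_0^{1/2}x^{a-1}\bigl((1-x)^{b-1}-1\bigr)\dd x+\frac{2^{-a}}a
 +\int_{1/2}^1(1-x)^{b-1}(x^{a-1}-1)\dd x+\frac{2^{-b}}b.
\]
Taking $a=1-p$ and $b=-1/2$ gives $I(p)=-\Gamma(1-p)\Gamma(-\frac12)/\Gamma(\frac12-p)$. At $-1$ the function $1/\Gamma$ vanishes and has derivative $-1$, while $\Gamma(-\frac12)^2=4\pi$. Hence $I(\frac32)=0$ and $I'(\frac32)=-4\pi$. By Lemma~\ref{lem:flux}, the coefficient of $t^{-1/2}$ in $\Lambda J$ is
\[
 -4\pi\Lambda\kappa\bar\sa=-\frac{3\sqrt{2\pi}}{\lambda\varsigma}=-\lambda\omega.\qedhere
\]
\end{proof}

The quantities $\bar\sbb$ and $\nu_0$ depend on the nonlinearity and on the site. They disappear from \eqref{eq:J} because $I(\frac32)=0$, which is why $\omega$ is universal.

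\subsection{The leading edge}

\begin{lemma}\label{lem:edge}
For $w\in\cS$, $t\ge2$ and $y=j-m(t)\ge P$,
\[
 e^{\lambda y}|z_j(t)|\le C\sqrt y\sup_{t/2\le s\le t}\epsilon(s)+Cy^4\,\cR(t).
\]
\end{lemma}

\begin{proof}
Choose $j'$ with $|\jb-m(t)|\le P/2$, and put $E_l=e^{\lambda(l-m(t))}z_l(t)/\phi_l$. Then $y/2\le h\le2y$ and $j'\le m(t)$, so $|E_{j'}|\le C\epsilon(t)$. Multiply \eqref{eq:reflection} by $t^{-3/2}e^{-\lambda\vartheta(t)}$, use \eqref{eq:vartheta}, and subtract \eqref{eq:front-identity} with $m=m(t)$. This gives
\begin{equation}\label{eq:E}
 \begin{aligned}
 E_j-E_{j'}&=h\lambda\omega t^{-1/2}+h\Lambda t^{-3/2}e^{-\lambda\vartheta(t)}\int_1^\infty\Theta(s/t)n(s)\dd s\\
 &\quad-\int_0^{t/2}\sum_l\K_\tau(l)\bigl[e^{-\lambda\vartheta(t)}g_l(t-\tau)-G_l(x_l)\bigr]\dd\tau\\
 &\quad+\int_{t/2}^\infty\sum_l\K_\tau(l)G_l(x_l)\dd\tau+O(h^4t^{-1}\log^3t),
 \end{aligned}
\end{equation}
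where $x_l=l-m(t)+c\tau$ differs from the variable $x$ in Lemma~\ref{lem:kernel} by at most $P/2$.

Put $\widetilde g_l(s)=e^{\lambda\vartheta(s)}G_l(l-m(s))$. By \eqref{eq:R}, \eqref{eq:upper}, \eqref{eq:forcing} and Lemma~\ref{lem:front}(i),
\[
 |g_l(s)-\widetilde g_l(s)|\le Cs^{-3/2}\epsilon(s)e^{-\lambda|l-m(s)|/4}\quad\text{for }s\ge1.
\]
Replace $g$ by $\widetilde g$ in \eqref{eq:E}, including in $n$. In the first line the error is $O(h\cI_t[\epsilon])$. In the second it is $O(\sqrt h\sup_{[t/2,t]}\epsilon)$, by \eqref{eq:K1}.

Let $\nu_0=\vartheta(t)-\nu=m(t)-\jb-e_j$, which is bounded. After the replacement, $e^{-\lambda\vartheta(t)}n(s)$ becomes $\sn(\delta(s),m(s))$, so the integral term in the first line is $h\Lambda J_1$. The bracket in the second line becomes
\[
 e^{\lambda\delta(t-\tau)}G_l\bigl(x_l-\delta(t-\tau)\bigr)-G_l(x_l)
 =O\bigl(\tau t^{-1}e^{-\lambda|x_l|/2}\bigr),
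\]
by \eqref{eq:delta} and Lemma~\ref{lem:front}(ii). We now replace $\K_\tau$ by its main term in \eqref{eq:K2}. The last two integrals become $h\Lambda J_2$ and $h\Lambda J_3$, with total error at most
\[
 Ch^4\Bigl(\frac1t\int_0^\infty\tau\min\{\tau^{-3/2},\tau^{-5/2}\}\dd\tau
 +\int_{t/2}^\infty\tau^{-5/2}\dd\tau\Bigr)\le\frac{Ch^4}t.
\]
The remaining main term is $h(\lambda\omega t^{-1/2}+\Lambda J)$, which is $O(h\sr(t))$ by Lemma~\ref{lem:J}.
\end{proof}

\subsection{A contraction estimate}

The factor multiplying $\sup\epsilon$ in Lemma~\ref{lem:edge} is $o(y)$. By Lemma~\ref{lem:liouville}, a perturbation with such a tail cannot persist. The next lemma makes this quantitative.

\begin{lemma}\label{lem:contraction}
There is $C$ such that, for all $w\in\cS$ and $t\ge8$,
\[
 \epsilon(t)\le\frac18\sup_{t/4\le s\le t}\epsilon(s)+C\cR(t).
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails with $C=n$ for $w^n\in\cS$ and $t_n\ge8$. Attach an index $n$ to the corresponding quantities, and put $\epsilon_n=\epsilon^n(t_n)$. Then
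\[
 \sup_{[t_n/4,t_n]}\epsilon^n\le8\epsilon_n,\qquad \cR^n(t_n)/\epsilon_n\to0.
\]
In particular, $t_n\to\infty$ and $t_n\epsilon_n\to\infty$. Along a subsequence, choose $j_n\in P\Z$ with $m^n(t_n)-j_n\to\zeta$. Define
\[
 Z^n_j(s)=z^n_{j+j_n}(t_n+s)/\epsilon_n,\qquad y_n=j+j_n-m^n(t_n+s),\qquad -t_n/2\le s\le0.
\]
Then $|Z^n|\le8$, and $y_n\to y=j-cs-\zeta$ uniformly for bounded $s$. Since $\cR(t')\le C\cR(t)$ for $t/2\le t'\le t$, Lemma~\ref{lem:edge} gives
\begin{equation}\label{eq:Ztail}
 |Z_j^n(s)|\le C\bigl(\sqrt{y_n}+o(1)y_n^4\bigr)e^{-\lambda y_n}\quad\text{for }y_n\ge P.
\end{equation}

The function $\Phi_j(j-m(t))$ solves \eqref{eq:lattice} up to an error $O(1/t)$, because $\Phi$ is Lipschitz and $m'-c=O(1/t)$. With \eqref{eq:forcing}, this gives almost everywhere
\[
 \dot Z^n=\A Z^n+b^nZ^n+r^n,\qquad \sup|r^n|\le\frac C{t_n\epsilon_n}\to0.
\]
Here $b^n$ is the average of $f_j'$ between $w^n_{j+j_n}(t_n+s)$ and $\Phi_j(y_n)$. By Lemma~\ref{lem:front}(iii), $b^n\to f_j'(\Phi_j(y))$ locally uniformly. A subsequence of $Z^n$ therefore converges locally to a bounded solution $Z$ of the equation in Lemma~\ref{lem:liouville}. By \eqref{eq:Ztail}, $Z=O(\sqrt y\,e^{-\lambda y})$ as $y\to+\infty$. Hence $Z\equiv0$.

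Local convergence and \eqref{eq:Ztail} now show that, for all fixed $L,T>0$,
\[
 \beta_n:=\sup\bigl\{e^{\lambda(y_n)_+/2}|Z_j^n(s)|:-T\le s\le0,\ y_n\ge-L\bigr\}\to0.
\]
By \eqref{eq:lower}, we may fix $L$ so that $b^n\le-\gamma$ on $\{y_n<-L\}$ for large $n$. Apply Lemma~\ref{lem:mp}(i) on $[-T,0]$ to $\pm Z^n-\beta_n-\gamma^{-1}\sup|r^n|$. It gives
\[
 \limsup_{n\to\infty}\ \sup_j|Z_j^n(0)|\le8e^{-\gamma T}.
\]
Since $T$ is arbitrary, $\sup_je^{\lambda(y_n)_+/2}|Z_j^n(0)|\to0$. But this supremum equals $1-1/(t_n\epsilon_n)$, which tends to one.
\end{proof}

\begin{proposition}\label{prop:class}
There is $C$ such that $\epsilon(t)\le C\sr(t)$ for all $w\in\cS$ and $t\ge2$.
\end{proposition}

\begin{proof}
Let $\varrho(t)$ be $t^{-1/2}$ or $t^{-1}\log^3t$, and suppose that $\cR\le C\varrho$ on $[2,\infty)$. We have $\varrho(s)\le4\varrho(t)$ for $2\le t/4\le s\le t$. By Lemma~\ref{lem:contraction}, the finite number $Y=\sup_{[2,T]}\epsilon/\varrho$ satisfies $Y\le Y/2+C$, with $C$ independent of $T$. Hence $\epsilon\le C\varrho$.

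Since $\epsilon$ is bounded, \eqref{eq:I} gives $\cR\le Ct^{-1/2}$, and therefore $\epsilon\le Ct^{-1/2}$. This is the assertion for $c=0$. If $c\ne0$, inserting this bound in \eqref{eq:I} gives $\cR\le Ct^{-1}\log^3t$, and we apply the first paragraph again.
\end{proof}

\section{Proofs of the main results}

\subsection{Step data}

\begin{proof}[Proof of Proposition~\ref{prop:front} and Theorem~\ref{thm:step}]
The proposition was proved in Lemma~\ref{lem:front}. By Theorem~\ref{thm:Hu}(i), a solution with step data lies in a class $\cS$, with $F=0$. Proposition~\ref{prop:class} gives the theorem with $\sigma=\sigma(w)$. When $c=0$, the term $\omega/\sqrt t$ can be omitted because $\Phi$ is Lipschitz.
\end{proof}

\subsection{Branches of the tree}

In this subsection $c>0$.

\begin{lemma}\label{lem:exponential}
Let $u$ take values in $[0,1]$, be $C^1$ in time, and satisfy the differential equation in \eqref{eq:tree} wherever $u<1$. Let $c'>0$, and suppose that $u(t,x)\ge\theta_0$ whenever $d(x,x_0)\le c'(t-T)$. Then
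\[
 1-u(t,x_0)\le e^{-\eta c'(t-T)}\quad\text{for }t\ge T,
\]
where $\eta>0$ depends only on $c'$ and the equation.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $D(q+1)(e^\eta-1)+\eta c'\le\gamma$, and put
\[
 z=1-u-e^{\eta(d(x,x_0)-c'(t-T))}.
\]
Then $z\le0$ at $t=T$. Where $z>0$, we have $\theta_0\le u<1$, so $f_{\rho(x)}(u)\ge\gamma(1-u)$. The choice of $\eta$ gives $z_t\le D\Delta z-\gamma z$ there. Apply Lemma~\ref{lem:mp}(i).
\end{proof}

The comparison functions in the next proof are adapted from \cite[Lemma~3.6]{Hu}.

\begin{lemma}\label{lem:halfline}
Let $0\le w\le1$ solve \eqref{eq:lattice} for $j\ge N$, with $w_j(0)=0$ for $j\ge N$. Suppose that $1-w_j(t)\le K_1e^{-t/K_1}$ for $j<N$. Then $w$ satisfies \eqref{eq:upper} and \eqref{eq:lower}, with constants depending only on $N$, $K_1$ and the equation.
\end{lemma}

\begin{proof}
Let $\overline W$ solve \eqref{eq:lattice} with the reactions $a_ju(1-(u-1)_+^3)$ on $[0,2]$ and datum $2\ind_{\{j\le0\}}$. The reactions for $\overline W/2$ satisfy \eqref{eq:hyp} with the same $a_j$, so Theorem~\ref{thm:Hu}(i) applies to $\overline W/2$. There is $n\in P\Z$ such that $\overline W_{j-n}(t)\ge1$ for all $j<N$ and $t\ge0$. For large $t$ this follows from \eqref{eq:lower} and $c>0$. For bounded $t$ it follows from $\overline W(t)\ge e^{t\A}\overline W(0)$. The new reactions dominate $f_j$ on $[0,1]$. Comparison on $\{j\ge N\}$ thus gives $w_j\le\overline W_{j-n}$, which proves \eqref{eq:upper}.

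Given $\theta$, fix $\beta\in(\theta,1)$ and $T$ with $K_1e^{-T/K_1}\le1-\beta$. Let $\underline W$ solve \eqref{eq:lattice} with the reactions $f_j(u)(1-u/\beta)$ on $[0,\beta]$ and datum $\beta\ind_{\{j<N\}}$. Comparison gives $w_j(T+t)\ge\underline W_j(t)$. Theorem~\ref{thm:Hu}(i), applied to $\underline W/\beta$ at level $\theta/\beta$, proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
\emph{Exponential convergence behind the front.}
We claim that
\begin{equation}\label{eq:core}
 1-u(t,x_0)\le Ce^{-t/C},
\end{equation}
uniformly for $\rho(x_0)\le N$ in cases (a)--(c), and for each fixed $x_0$ in case (d). In the first three cases, this follows from Theorem~\ref{thm:Hu}(ii) and Lemma~\ref{lem:exponential} with $c'=c/2$.

Consider case (d). Automorphisms that change $b$ by a constant multiple of $P$ preserve the equation and have $P$ orbits on $\Tq$. By Theorem~\ref{thm:Hu}(iii), there is therefore $T_1>0$ with the following property: for every $x$, the solution from $\theta_0\ind_{\{x\}}$ is at least $\theta_0$ at $x$ and its neighbors for all $t\ge T_1$. Choose $T_0$ with $u(T_0,x_0)\ge\theta_0$. By comparison and induction on $n\ge1$, we have $u(t,x)\ge\theta_0$ for $d(x,x_0)\le n$ and $t\ge T_0+nT_1$. Lemma~\ref{lem:exponential} again gives \eqref{eq:core}.

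\emph{Reduction to the lattice.}
Fix $v$ with $\rho(v)=N$. An automorphism of $\cC_v$ fixing $v$, extended by the identity, preserves $\rho$ and $u_0$. By uniqueness, $u(t,x)=w_{\rho(x)}(t)$ on $\cC_v$ for some functions $w_j$, $j\ge N$. Put $w_j(t)=u(t,v^-)$ for $j<N$. Then $F_j=0$ for $j\ge N$. For $j<N$,
\[
 F_j(t)=u_t(t,v^-)-f_j(u(t,v^-))-Dq\bigl(u(t,v)-u(t,v^-)\bigr)\ind_{\{j=N-1\}}.
\]
By \eqref{eq:tree}, this is bounded by a constant times the maximum of $1-u$ over $v^-$ and its neighbors. Thus \eqref{eq:core} gives \eqref{eq:forcing}, and Lemma~\ref{lem:halfline} shows that $w$ lies in a class $\cS$. Proposition~\ref{prop:class} proves \eqref{eq:branch} with $\sigma_v=\sigma(w)$. In cases (a)--(c), one class $\cS$ serves for all $v$. Together with \eqref{eq:core}, this proves (i).

\emph{The maximum over a horocycle.}
Consider case (d). Let $U$ solve \eqref{eq:lattice} for $j\ge1$ with zero initial data, and put $U_j\equiv1$ for $j\le0$. Lemma~\ref{lem:halfline} gives \eqref{eq:upper} and \eqref{eq:lower} for $U$. Lemma~\ref{lem:exponential}, applied to $U_{b(x)}$, then shows that $1-U_1$ decays exponentially. Hence $U$ lies in a class $\cS$.

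Fix $v_0$ with $b(v_0)=N$. Choose a positive $n\in P\Z$ so large that $\cC_{o_n}$ contains $v_0$ and the support of $u_0$, and $\sigma(U)-n\le\sigma_{v_0}$. A vertex $x\notin\cC_{o_n}$ with $j=b(x)\ge N$ lies in a branch $\cC_{v'}$ with $b(v')=-n$, on which $u_0=0$. Comparison on this branch and Proposition~\ref{prop:class} give
\[
 u(t,x)\le U_{j+n}(t)\le\Phi_j\bigl(j-X(t)-\sigma_{v_0}\bigr)+C\sr(t).
\]
Since $\Phi_j$ is strictly decreasing, $\sigma_v\le\sigma_{v_0}$ for every $v\notin\cC_{o_n}$. Only finitely many vertices of $\cC_{o_n}$ have $b(v)=N$. Thus $\sigma_*$ exists, and (ii) follows from the last display and \eqref{eq:branch} for these vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arrival}]
Write $T=T_\theta(x)$. It is finite by \eqref{eq:lower} and tends to infinity with $j$ by \eqref{eq:upper}. Since $u(T,x)=\theta$ and $\Phi_j'<0$, estimate \eqref{eq:branch} gives
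\[
 j-cT+\kappa\log T+\omega T^{-1/2}-\sigma_v=\Phi_j^{-1}(\theta)+O(T^{-1}\log^3T).
\]
Hence $cT=j+O(\log j)$. Substituting this into $\log T$ and $T^{-1/2}$ proves the expansion.
\end{proof}

\subsection{A counterexample at zero speed}

The proof uses a lattice form of the classical steepness argument of Kolmogorov, Petrovskii and Piskunov \cite{KPP}.

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Take $P=1$ and $f'(0)=D(\sqrt q-1)^2$. Then $k(\frac12\log q)=0$, so $c=0$. Choose $f$ satisfying \eqref{eq:hyp} and
\begin{equation}\label{eq:steep}
 f(\theta_2)-f(\theta_1)>D(q+1)(\theta_2-\theta_1)
\end{equation}
for some $0<\theta_1<\theta_2<1$. This is possible because \eqref{eq:hyp} does not bound $f'$ inside $(0,1)$.

For $n\ge1$, we have $w_{-n}(0)=1$, while $w_{-n}(t)\to0$ by \eqref{eq:upper}. For $i=1,2$, choose $t_n^i$ with $w_{-n}(t^i_n)=\theta_i$. The bound $w(t)\ge e^{t\A}w(0)$ gives $t_n^i\to\infty$, and Theorem~\ref{thm:Hu}(i) gives $-n=m_*(t_n^i)+O(1)$. If the theorem failed for this $f$, then for both $i$ a subsequence of $(w_{j-n}(t_n^i))_j$ would converge to a stationary solution $p^i$, with $p_0^i=\theta_i$.

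Say that a sequence $z$ has property $(*)$ if there are no $j<l$ with $z_j>0>z_l$. This property is closed under pointwise limits. For bounded $b$ and small $\varepsilon>0$, it is also preserved by the Euler step $z\mapsto z'=z+\varepsilon(\A z+bz)$. This is clear if $z$ has one sign. Otherwise, $z_j\le0$ for $j\le J$ and $z_j\ge0$ for $j>J$, for some $J$. Then $z'_j\le0$ for $j<J$ and $z'_j\ge0$ for $j>J+1$. For small $\varepsilon$, the inequality $z_J'>0$ forces $z_{J+1}>|z_J|$, whereas $z'_{J+1}<0$ forces $z_{J+1}<|z_J|$. They cannot both hold.

For $\tau\ge0$ and $l\in\Z$, the difference $z_j(t)=w_{j+l}(t+\tau)-w_j(t)$ has property $(*)$ at $t=0$. It solves $\dot z=\A z+b(t)z$, with $b$ bounded and continuous in $\ell^\infty$. The Euler scheme converges, so $z(t)$ has property $(*)$ for all $t\ge0$. In other words, any translate of $w$ at a later time minus any translate at an earlier time has property $(*)$.

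We may pass to the limit with the times for $i=1$ later than those for $i=2$, or in the opposite order. Hence both $p^1-p^2$ and $p^2-p^1$ have property $(*)$, so $p^2-p^1$ does not change sign. Since $p_0^2>p_0^1$, we obtain $p^2\ge p^1$. Subtracting the stationary equations at $j=0$ gives
\[
 0\ge f(\theta_2)-f(\theta_1)-D(q+1)(\theta_2-\theta_1),
\]
contrary to \eqref{eq:steep}.
\end{proof}

\section{Examples and further questions}

\subsection{A homogeneous reaction}

Let $P=1$ and $a=f'(0)>D(\sqrt q-1)^2$. Then $c>0$ and
\[
 k(\eta)=a+D(e^\eta+qe^{-\eta}-q-1),\qquad
 \omega=\frac3{\lambda^2}\sqrt{\frac{2\pi}{D(e^\lambda+qe^{-\lambda})}}.
\]
This example also shows that the shifts in Theorem~\ref{thm:tree} can differ between branches. Let $\rho=r$, and let $\sigma$ be the common shift for the radial datum $\ind_{\{o\}}$. Take $u_0=\ind_{\{x_0\}}$ with $x_0\ne o$, and $N=r(x_0)+1$. The solution is radial about $x_0$, and $d(x,x_0)=r(x)-N+d(v,x_0)$ on $\cC_v$. Hence $\sigma_v=\sigma+N-d(v,x_0)$, which is not constant in $v$.

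\subsection{Further questions}

We have not identified the term following $t^{-1/2}$. In the homogeneous continuum equation it has order $t^{-1}\log t$ \cite{Graham}. Is there a universal term of this order for \eqref{eq:lattice} when $c\ne0$?

When $c=0$, the averaging in Lemma~\ref{lem:J} is unavailable, since the front crosses a period only when $t$ is multiplied by $e^{P/\kappa}$. Is the coefficient of $t^{-1/2}$ then a periodic function of $\log t$, and can it be nonconstant?

Two propagation problems from \cite{Hu} are not treated here. The first concerns horoball data that vary within horocycles when $c\le0$. The second is longitudinal spreading along $\mathcal G$ when $c\le0$, for which \cite[Theorem~1.17]{Hu} gives the logarithmic delay. Does the expansion of Theorem~\ref{thm:step} hold there, with $k$ replaced by the longitudinal dispersion function?

\begin{thebibliography}{99}\small
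\bibitem{Aidekon} E. A\"id\'ekon, Convergence in law of the minimum of a branching random walk, \emph{Ann. Probab.} 41 (2013), 1362--1426.
\bibitem{AMPP} E. \'Alvarez, M. Murillo-Arcila, R. Ponce and J. C. Pozo, Logarithmic Bramson correction for Fisher--KPP equations on homogeneous trees, arXiv:2609.33805.
\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.
\bibitem{BBD} J. Berestycki, \'E. Brunet and B. Derrida, A new approach to computing the asymptotics of the position of Fisher--KPP fronts, \emph{Europhys. Lett.} 122 (2018), 10001.
\bibitem{BBHR} J. Berestycki, \'E. Brunet, S. C. Harris and M. Roberts, Vanishing corrections for the position in a linear model of FKPP fronts, \emph{Comm. Math. Phys.} 349 (2017), 857--893.
\bibitem{BFRZ} C. Besse, G. Faye, J.-M. Roquejoffre and M. Zhang, The logarithmic Bramson correction for Fisher--KPP equations on the lattice $\Z$, \emph{Trans. Amer. Math. Soc.} 376 (2023), 8553--8619.
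\bibitem{Bramson} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, \emph{Mem. Amer. Math. Soc.} 44 (1983), no.~285.
\bibitem{BD} \'E. Brunet and B. Derrida, An exactly solvable travelling wave equation in the Fisher--KPP class, \emph{J. Stat. Phys.} 161 (2015), 801--820.
\bibitem{EvS} U. Ebert and W. van Saarloos, Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts, \emph{Physica D} 146 (2000), 1--99.
\bibitem{EvSP} U. Ebert, W. van Saarloos and L. A. Peletier, Universal algebraic convergence in time of pulled fronts: the common mechanism for difference-differential and partial differential equations, \emph{European J. Appl. Math.} 13 (2002), 53--66.
\bibitem{GGQ} M. d. M. Gonz\'alez, I. Gonz\'alvez and F. Quir\'os, Traveling-wave behavior for Fisher--KPP equations in the hyperbolic space, arXiv:2605.04661.
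\bibitem{Graham} C. Graham, Precise asymptotics for Fisher--KPP fronts, \emph{Nonlinearity} 32 (2019), 1967--1998.
\bibitem{GuoHamel} J.-S. Guo and F. Hamel, Front propagation for discrete periodic monostable equations, \emph{Math. Ann.} 335 (2006), 489--525.
\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, The logarithmic delay of KPP fronts in a periodic medium, \emph{J. Eur. Math. Soc.} 18 (2016), 465--505.
\bibitem{HamelRoques} F. Hamel and L. Roques, Uniqueness and stability properties of monostable pulsating fronts, \emph{J. Eur. Math. Soc.} 13 (2011), 345--390.
\bibitem{Henderson} C. Henderson, Population stabilization in branching Brownian motion with absorption and drift, \emph{Commun. Math. Sci.} 14 (2016), 973--985.
\bibitem{HH} A. Hoffman and M. Holzer, Invasion fronts on graphs: the Fisher--KPP equation on homogeneous trees and Erd\H{o}s--R\'enyi graphs, arXiv:1610.06877.
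\bibitem{Hu} Y. Hu, Periodic Fisher--KPP equations on a regular tree, arXiv:2611.01842.
\bibitem{HuZd} Y. Hu, Bramson correction and convergence to the critical wave for Fisher--KPP equations on $\Z^d$, arXiv:2609.10143.
\bibitem{HuWang} Y. Hu and Z. Wang, Logarithmic upper bounds and axial front selection for spatially periodic lattice Fisher--KPP equations, arXiv:2610.06381.
\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovskii and N. S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, \emph{Bull. Univ. \'Etat Moscou, S\'er. A} 1 (1937), 1--25.
\bibitem{LTZ} E. Lubetzky, C. Thornett and O. Zeitouni, Maximum of branching Brownian motion in a periodic environment, arXiv:1812.04189.
\bibitem{NRR1} J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Convergence to a single wave in the Fisher--KPP equation, \emph{Chinese Ann. Math. Ser. B} 38 (2017), 629--646.
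\bibitem{NRR2} J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Refined long-time asymptotics for Fisher--KPP fronts, \emph{Commun. Contemp. Math.} 21 (2019), 1850072.
\bibitem{RRR} J.-M. Roquejoffre, L. Rossi and V. Roussier-Michon, Sharp large time behaviour in $N$-dimensional Fisher--KPP equations, \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 7265--7290.
\bibitem{RZ} J.-M. Roquejoffre and M. Zhang, Large time behaviour in the multidimensional nonlocal Fisher--KPP equation, arXiv:2609.32051.
\end{thebibliography}
\end{document}
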